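\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage[a4paper, margin=3.2cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem*{AH}{Assumption (H)}
\newtheorem*{AP}{Assumption (P)}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Osc}{\operatorname{Osc}}

\title{On partial diffusion and mixing\\ through first passage times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Brownian motion on the circle drives a second coordinate at a bounded
measurable velocity. The two pointwise lower bounds of Dou, Salort and Smets
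for the transition probabilities are given short proofs, with better constants,
by observing the process at a stopping time. Their H\"ormander type assumption
turns out to be unnecessary: measures relax exponentially fast for every non
constant velocity field.
\end{abstract}

\section{Introduction}

Let $\T=\R/\Z$ and let $V:\T\to\R$ be bounded and Borel measurable. This note
is about the long time behavior of the solutions to
\begin{equation}\label{eq:u}
\partial_t u-\partial_{xx}u+V(x)\partial_y u=0,\qquad t>0,\quad (x,y)\in\T^2 .
\end{equation}
Diffusion acts on $x$ alone, so that any mixing in $y$ must come from the
variations of $V$. Below, ``non constant'' means not equal almost everywhere
to a constant.

When $V$ is smooth with critical points of finite order, the equation is
hypoelliptic by H\"ormander's theorem \cite{Hor67}, and decay rates in $L^2$
were obtained by Bedrossian and Coti Zelati \cite{BedCot17} and by Wei
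\cite{Wei21}. Wei's resolvent method also gives exponential decay in $L^2$ for
every non constant $V$. Probabilistic proofs of decay are due to Villringer
\cite{Vil24} for smooth fields, and to Gardner, Liss and Mattingly \cite{GLM24}
for a class of piecewise smooth ones. For rough $V$ and measure data the $L^2$
theory does not apply, since solutions may keep a singular part forever. Dou,
Salort and Smets \cite{DSS25} treated that case under either of two
assumptions, recalled below as $(P)$ and $(H)$, and asked whether non constancy
is enough. We give simpler proofs of their two theorems, and one of these
proofs answers the question positively.

\medskip

Equation \eqref{eq:u} governs the law of the process
$$
X_t=x+\sqrt2\,W_t,\qquad Y_t=y+\int_0^tV(X_{t'})\,dt' \mod 1,
$$
where $W$ is a standard Wiener process. We keep $X_t$ real valued, and read it
modulo $1$ when a point of $\T$ is needed. Let $P_t(x,y,\cdot)$ be the law of
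$(X_t,Y_t)$ on $\T^2$, and $S(t)$ the associated semi-group on finite measures.
We write $P_t\geq\alpha$ when $P_t(x,y,B)\geq\alpha|B|$ for all $(x,y)\in\T^2$
and all Borel sets $B\subset\T^2$. If $P_{t_*}\geq\alpha$, then $S(t_*)$
contracts measures of zero mass by the factor $1-\alpha$ in total variation.
As Lebesgue measure is invariant, this gives Doeblin's estimate \cite{Dob40}
\begin{equation}\label{eq:doeblin}
\Big\|S(t)\mu-\int_{\T^2}d\mu\Big\|_{TV}\leq(1-\alpha)^{\lfloor t/t_*\rfloor}
\Big\|\mu-\int_{\T^2}d\mu\Big\|_{TV}.
\end{equation}

Both lower bounds for $P_t$ will come from the next lemma, according to which
it is enough to find a uniform component in the law of $Y$ at a \emph{random}
time.

\begin{lem}\label{lem:stop}
Start the process at $(x,y)$ and let $\tau$ be an almost surely finite stopping
time. Assume that the law of $(\tau,X_\tau,Y_\tau)$ dominates $m\otimes dy'$,
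where $m$ is a non negative measure on $\R_+\times\T$. Then for all $T\geq0$
and $t\geq T+\frac1{16}$,
$$
P_t(x,y,\cdot)\geq\tfrac45\,m([0,T]\times\T).
$$
\end{lem}

\begin{proof}
If $Y_0$ is uniform and $X_0=x'$, then $Y_\theta$ is uniform and independent of
$X_\theta$. The density of $\int_\T P_\theta(x',y',\cdot)\,dy'$ is therefore
the heat kernel of $\T$, which for $\theta\geq\frac1{16}$ is at least
$1-2\sum_{j\geq1}e^{-\pi^2j^2/4}\geq\frac45$. By the strong Markov property,
\begin{align*}
P_t(x,y,B)&\geq\int_{[0,T]\times\T}\int_\T P_{t-t'}(x',y',B)\,dy'\,m(dt'dx')\\
&\geq\tfrac45\,|B|\,m([0,T]\times\T).\qedhere
\end{align*}
\end{proof}

The first setting considered in \cite{DSS25} is that of two plateaux.

\begin{AP}
The field $V$ takes constant values $V_I\neq V_J$ on two disjoint intervals
$I,J\subset\T$ of positive length.
\end{AP}

\begin{thm}\label{thm:P}
Under $(P)$, let $\ell:=\min(|I|,|J|)$ and $\delta:=|V_I-V_J|$. Then
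$$
P_t\geq\frac1{30}\exp\Big(-\frac{\pi^2}{\ell^2\delta}\Big)
\qquad\forall\,t\geq t_P:=\frac1\delta+\frac{3+2\ell^2}8 .
$$
\end{thm}

This contains \cite[Theorem 1]{DSS25}, which has the same time $t_P$ and the
smaller prefactor $(8\pi e)^{-3/2}e^{-\pi^2/4}\ell^2$ in place of $\frac1{30}$.

\medskip

For a general field we use the $\dot H^{-1}$ semi-norm
$$
\sigma(V):=\Big(\sum_{j\neq0}\frac{|\hat V_j|^2}{j^2}\Big)^{\frac12},
\qquad \hat V_j:=\int_\T V(x)e^{-2i\pi jx}\,dx,
$$
which is positive exactly when $V$ is non constant.

\begin{thm}\label{thm:all}
For every non constant bounded Borel function $V$,
$$
P_t\geq\frac1{100}\qquad\forall\,t\geq50\Big(1+\frac1{\sigma(V)}\Big)^2 .
$$
\end{thm}

Together with \eqref{eq:doeblin}, this yields exponential relaxation for all
measure data and all non constant $V$. It also contains the second theorem of
\cite{DSS25}, whose hypothesis is the following.

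\begin{AH}
For some interval $I\subseteq\T$, some $K\geq1$, and a primitive $U$ of $V$ on
$I$, the inequality
$$
\eps\inf_{p,q\in\R}\int_J|U(x)-px-q|^2\,dx\geq e^{-K/\eps^2}
$$
holds whenever $0<\eps<|I|$ and $J\subseteq I$ is an interval with
$|J|\geq\eps$.
\end{AH}

Set $\Osc(V):=\operatorname{ess\,sup}V-\operatorname{ess\,inf}V$, and let
$\omega_2(V)$ be the maximum of $\int_\T V\varphi$ over the Lipschitz functions
$\varphi$ on $\T$ of zero mean with $|\varphi|\leq1$ and $|\varphi'|\leq2\pi$.

\begin{cor}[{\cite[Theorem 2]{DSS25}}]\label{cor:H}
Under $(H)$, let $\beta:=1+2\pi\Osc(V)|I|^2$ and
$$
t_H:=\Big(\frac{10\beta}{|I|\,\omega_2(V)}\Big)^2
\Big(1+\log\beta+\frac K{|I|^2}\Big).
$$
Then $P_{t_H}\geq\frac1{100}\geq\frac{|I|}3\exp\big(-\frac{\pi^2}{|I|^2}t_H\big)$.
\end{cor}

The proof in \cite{DSS25} kills the process outside $I$. It then needs two
resolvent estimates, Wei's Gearhart--Pr\"uss theorem, two smoothing estimates,
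and separate treatments of low and high frequencies. None of these is used
here. We stop the process when $X$ has advanced by an integer number $N$ of
periods. The characteristic function of $(\tau,Y_\tau)$ is then the $N$-th
power of a Floquet multiplier, which is estimated at all frequencies at once by
a convexity inequality. Trajectories that linger on a plateau cause no trouble,
because by time $\tau$ they too have gone around the circle.

\medskip

Several ingredients are borrowed. The final smoothing by the heat kernel of
$\T$, and the comparison of the non zero Fourier modes in $y$ with the zero
mode, are in \cite{DSS25}. So is the idea behind Theorem \ref{thm:P}, which is
to average over the way time is shared between the two plateaux. The gain for
that theorem is accordingly more modest: the averaging is performed by two
exponential variables hidden in the exit times, as in Kent \cite{Kent80}, and
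no Dirichlet heat kernel is needed. The martingale formula \eqref{eq:FK} is
classical, see e.g.\ \cite{PitYor03}. The polar form \eqref{eq:riccati} of a
Schr\"odinger equation with imaginary potential is used by Wei
\cite[Section 4]{Wei21} and in \cite{DSS25}, and averaging a Riccati equation
is a standard device for periodic and almost periodic potentials
\cite{JohMos82}.

\medskip

Theorem \ref{thm:P} is proved in Section \ref{sect:plateau}. The multiplier is
estimated in Section \ref{sect:1d}, and Theorem \ref{thm:all} and Corollary
\ref{cor:H} follow in Section \ref{sect:all}. These two sections are
independent of Section \ref{sect:plateau}. Section \ref{sect:rem} contains two
remarks on the constants.

\numberwithin{equation}{section}

\section{Two plateaux}\label{sect:plateau}

In this section we prove Theorem \ref{thm:P}. Shrinking the intervals, we may
assume that they are open and of the same length $\ell\leq\frac12$. Put
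$\lambda:=\pi^2/\ell^2$.

Let $X$, seen on $\T$, successively reach the midpoint of $I$, leave $I$, reach
the midpoint of $J$, and leave $J$. Call $\tau$ the time at which the fourth
stage ends, and $\theta_1,\theta_2$ the durations of the second and fourth
stages. The mean exit time of $X$ from an interval of length $L$ is at most
$L^2/8$, and reaching a point of $\T$ amounts to leaving an interval of length
one. Hence $\E\tau\leq(1+\ell^2)/4$.

During the second and fourth stages $Y$ moves by exactly $V_I\theta_1$ and
$V_J\theta_2$. By symmetry, the side through which $X$ leaves an interval from
its midpoint is independent of the time it takes. By the strong Markov
property, $\theta_1$ and $\theta_2$ are thus independent of each other, and
jointly independent of the first stage, the third stage and $X_\tau$. Their
Laplace transform is classical \cite[Section 2.8]{KarShr91}:
$$
\E e^{-z\theta_i}=\frac1{\cosh(\ell\sqrt z/2)}
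=\prod_{j=1,3,5,\dots}\Big(1+\frac z{j^2\lambda}\Big)^{-1},\qquad z\geq0 .
$$
So $\theta_i$ is distributed as a sum of independent exponential variables, the
first of which has rate $\lambda$. Setting these first terms apart, we obtain
\begin{equation}\label{eq:split}
(\tau,X_\tau,Y_\tau)\overset{\text{law}}=
\big(\xi_1+\xi_2+A,\ Z,\ V_I\xi_1+V_J\xi_2+D\big),
\end{equation}
where $\xi_1$, $\xi_2$ and $(A,Z,D)$ are independent, the $\xi_i$ are
exponential with rate $\lambda$, and $A\geq0$ has mean $\E\tau-2/\lambda$.

Given $R:=\xi_1+\xi_2$, the variable $\xi_1$ is uniform on $[0,R]$. Given
$(R,A,Z,D)$, the first two entries in \eqref{eq:split} are therefore fixed,
while the third is uniform on an interval of length $\delta R$. If
$\delta R\geq1$, its density modulo $1$ is at least
$\lfloor\delta R\rfloor/(\delta R)\geq\frac12$. Lemma \ref{lem:stop}, with
$m:=\frac12\Pb\big((R+A,Z)\in\cdot\,,\ \delta R\geq1\big)$, gives for
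$t\geq t_P$
$$
P_t\geq\tfrac25\,\Pb\big(R\geq\tfrac1\delta,\ R+A\leq t_P-\tfrac1{16}\big)
\geq\tfrac25\,\Pb\big(\tfrac1\delta\leq R\leq\tfrac1\delta+\tfrac2\lambda\big)\,
\Pb(A\leq c),
$$
where $c:=\frac5{16}+\frac{\ell^2}4-\frac2\lambda\in(0,\frac13)$. Since
$\lambda R$ has density $ve^{-v}$, the first probability on the right is at
least $e^{-\lambda/\delta}\int_0^2ve^{-v}dv\geq\frac12e^{-\lambda/\delta}$.
Since $\E A\leq c-\frac1{16}$, Markov's inequality shows that the second is at
least $\frac1{16c}\geq\frac3{16}$. Altogether
$P_t\geq\frac3{80}e^{-\lambda/\delta}$, and Theorem \ref{thm:P} follows.\qed

\section{A first passage estimate in 1D}\label{sect:1d}

Let $\tau_z$ be the first time at which the real valued process $X$ hits $z$.
It is almost surely finite.

\begin{prop}\label{prop:floquet}
For every bounded Borel function $q:\T\to\R$ there is $\rho\geq0$ such that,
for any starting point $x$ and any integer $N\geq1$,
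\begin{equation}\label{eq:power}
\Big|\E\exp\Big(-i\int_0^{\tau_{x+N}}q(X_t)\,dt\Big)\Big|=(1+\rho)^{-N}.
\end{equation}
Moreover,
\begin{equation}\label{eq:rho}
\Big|\int_\T q\Big|\leq2\rho^2\qquad\text{and}\qquad
\sigma(q)\leq2\pi\rho(1+\rho).
\end{equation}
\end{prop}

\begin{proof}
Translation by $1$ acts on the two dimensional space of solutions to $u''=iqu$
on $\R$. It has determinant $1$, because Wronskians are constant. Hence there
is a solution $u\not\equiv0$ with $u(\cdot+1)=\kappa u$ and $|\kappa|\geq1$. We
set $\rho:=|\kappa|-1$.

It\^o's formula holds for functions with an absolutely continuous derivative
\cite[Section 3.7]{KarShr91}, and shows that
$u(X_t)\exp(-i\int_0^tq(X_{t'})dt')$ is a local martingale. If $x\leq z$ it is
bounded up to time $\tau_z$, since $u$ is bounded on $(-\infty,z]$. Therefore
\begin{equation}\label{eq:FK}
u(x)=u(z)\,\E\exp\Big(-i\int_0^{\tau_z}q(X_t)\,dt\Big),\qquad x\leq z .
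\end{equation}
In particular $u$ has no zero, for it would otherwise vanish on a half-line and
then everywhere. The choice $z=x+N$ gives \eqref{eq:power}.

Write $u'/u=a+ib$, where $a$ and $b$ are real, periodic and Lipschitz. The
equation for $u$ becomes
\begin{equation}\label{eq:riccati}
a'+a^2=b^2,\qquad b'+2ab=q .
\end{equation}
Since $|u|'=a|u|$, we have $|u|''=b^2|u|\geq0$, so $|u|$ is convex. Comparing
$|u|$ at $x\pm1$ with its tangent at $x$ gives $|\kappa|^{\pm1}\geq1\pm a(x)$,
whence
$$
0\leq a\leq\rho .
$$
Integrating the first equation in \eqref{eq:riccati} over $\T$, we get
$\|b\|_{L^2}=\|a\|_{L^2}\leq\rho$, and so $\|2ab\|_{L^1}\leq2\rho^2$. The second
equation now gives $|\int_\T q|\leq2\rho^2$, as well as
$$
\sigma(q)\leq\sigma(b')+\sigma(2ab)
\leq2\pi\|b\|_{L^2}+\Big(\sum_{j\neq0}\frac1{j^2}\Big)^{\frac12}\|2ab\|_{L^1}
\leq2\pi\rho+2\pi\rho^2 .\qedhere
$$
\end{proof}

\section{Arbitrary non constant fields}\label{sect:all}

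\begin{proof}[Proof of Theorem \ref{thm:all}]
Write $\sigma$ for $\sigma(V)$, fix the starting point $(x,y)$, and set
$$
N:=10+\lceil14/\sigma\rceil,\qquad\tau:=\tau_{x+N},\qquad T:=N^2/4 .
$$
The Fourier transform of the law of $(\tau,Y_\tau)$ on $\R\times\T$ is
$$
\Phi(s,k):=\E\,e^{-is\tau-2i\pi kY_\tau},\qquad(s,k)\in\R\times\Z .
$$
By Proposition \ref{prop:floquet} with $q=s+2\pi kV$, we have
$|\Phi(s,k)|=(1+\rho(s,k))^{-N}$. If $\rho(s,k)\leq r$, then \eqref{eq:rho}
forces $|k|\leq r(1+r)/\sigma$ and, for each $k$, confines $s$ to an interval
of length $4r^2$. The set $\{(s,k):k\neq0,\ \rho(s,k)\leq r\}$ thus has measure
at most $8r^3(1+r)/\sigma$. Integrating over level sets,
\begin{align*}
\sum_{k\neq0}\int_\R|\Phi(s,k)|\,ds
&\leq\int_0^\infty\frac{8r^3(1+r)}\sigma\,\frac{N\,dr}{(1+r)^{N+1}}\\
&=\frac{48N}{\sigma(N-1)(N-2)(N-3)(N-4)}\\
&\leq\frac{48}{\sigma(N-10)N^2}\leq\frac{6}{7T},
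\end{align*}
where we used $\prod_{j=1}^4(1-j/N)\geq1-10/N$.

Let $f$ be the density of the first passage time $\tau$. The Fourier transform
of $f(t')\,dt'dy'$ equals $\Phi$ for $k=0$ and vanishes for $k\neq0$. By Fourier
inversion, $(\tau,Y_\tau)$ has a density which differs from $f(t')$ by at most
$$
\eps:=\frac1{2\pi}\cdot\frac6{7T}=\frac3{7\pi T}.
$$
Since $X_\tau=x$ on $\T$, Lemma \ref{lem:stop} applies with
$m:=(f-\eps)_+\,dt'\otimes\delta_x$. For $t\geq T+\frac1{16}$ it gives
$$
P_t(x,y,\cdot)\geq\tfrac45\big(\Pb(\tau\leq T)-\eps T\big).
$$
By the reflection principle $\Pb(\tau\leq T)=\Pb(|W_1|\geq\sqrt2)>0.157$,
whereas $\eps T=\frac3{7\pi}<0.137$. The lower bound is therefore larger than
$\frac1{100}$. Finally,
$T+\frac1{16}\leq(\frac{11}2+\frac7\sigma)^2+\frac1{16}\leq50(1+\frac1\sigma)^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:H}]
Assumption $(H)$ implies that $V$ is non constant, and only the size of $t_H$
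needs checking. Write $h:=|I|\leq1$ and $\omega:=\omega_2(V)$. For
$\varphi\in H^1(\T)$ of zero mean, Parseval's identity and the Cauchy--Schwarz
inequality give
\begin{equation}\label{eq:dual}
\Big|\int_\T V\varphi\Big|\leq\frac\sigma{2\pi}\|\varphi'\|_{L^2},
\end{equation}
so that $\omega\leq\sigma$. Subtracting from $V$ the midpoint of its essential
range shows that $\omega\leq\frac12\Osc(V)$. We only retain that
\begin{equation}\label{eq:omega}
h^{3/2}\omega\leq2\sigma\qquad\text{and}\qquad2\omega\leq\Osc(V).
\end{equation}
As $K\geq1$, $\beta\geq1$ and $1+h^2\geq\max(2h,1)$,
$$
\sqrt{\frac{t_H}{50}}\geq\sqrt{2(1+h^2)}\,
\Big(\frac1{h^2\omega}+\frac{2\pi\Osc(V)}\omega\Big)
\geq\frac2{h^{3/2}\omega}+4\pi\geq\frac1\sigma+1 .
$$
Theorem \ref{thm:all} gives $P_{t_H}\geq\frac1{100}$, and
$\frac h3e^{-\pi^2t_H/h^2}\leq e^{-50\pi^2}<\frac1{100}$.
\end{proof}

\section{Additional remarks}\label{sect:rem}

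\subsection{On the local version of $\omega_2$}

Section 3 of \cite{DSS25} also uses the notation $\omega_2(V)$ for a quantity
attached to the interval $I=[x_0,x_0+h]$. It is the maximum of
$\int_IV\varphi w$, where $w(x):=h^{-1}\big(1-\cos(2\pi(x-x_0)/h)\big)$, over the
Lipschitz functions $\varphi$ on $I$ with $\int_I\varphi w=0$, $|\varphi|\leq1$
and $|\varphi'|\leq2\pi/h$. Corollary \ref{cor:H} holds with that definition as
well, because \eqref{eq:omega} does. The second inequality there follows from
$\int_Iw=1$. For the first, extend $\varphi w$ by zero to $\T$ and apply
\eqref{eq:dual}, noting that
$$
\|(\varphi w)'\|_{L^2}\leq\frac{2\pi}h\|w\|_{L^2}+\|w'\|_{L^2}
=\frac{2\pi}{h^{3/2}}\Big(\sqrt{\tfrac32}+\sqrt{\tfrac12}\Big)
\leq\frac{4\pi}{h^{3/2}} .
$$

\subsection{On the mixing time of weak fields}

The order $\sigma^{-2}$ in Theorem \ref{thm:all} cannot be improved as
$\sigma\to0$. Let $\psi$ be periodic with $\psi''=V-\hat V_0$, so that
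$\|\psi'\|_{L^2}=\sigma/(2\pi)$. By It\^o's formula,
$$
Y_t-y-\hat V_0t=\psi(X_t)-\psi(x)-\sqrt2\int_0^t\psi'(X_{t'})\,dW_{t'}\mod1 .
$$
When $x$ is chosen uniformly, the right-hand side has root mean square at most
$(1+\sqrt{2t})\,\sigma/(2\pi)$. If $P_t\geq\alpha$, the mean square distance in
$\T$ from $Y_t$ to $y+\hat V_0t$ is at least $\alpha/12$. Consequently
$P_t\geq\alpha$ requires $1+\sqrt{2t}\geq\pi\sqrt{\alpha/3}\,/\sigma$.

\begin{thebibliography}{99}

\bibitem{BedCot17}
J.~Bedrossian and M.~Coti~Zelati.
Enhanced dissipation, hypoellipticity, and anomalous small noise inviscid
limits in shear flows.
\emph{Arch. Ration. Mech. Anal.}, 224(3):1161--1204, 2017.

\bibitem{Dob40}
W.~Doeblin.
\'El\'ements d'une th\'eorie g\'en\'erale des cha\^{\i}nes simples constantes
de Markoff.
\emph{Ann. Sci. \'Ecole Norm. Sup.}, 57:61--111, 1940.

\bibitem{DSS25}
X.~Dou, D.~Salort, and D.~Smets.
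On partial diffusion and mixing without hypoellipticity.
arXiv:2511.05280, 2025.

\bibitem{GLM24}
V.~Gardner, K.~L. Liss, and J.~C. Mattingly.
A pathwise approach to the enhanced dissipation of passive scalars advected by
shear flows.
arXiv:2410.05657, 2024.

\bibitem{Hor67}
L.~H\"ormander.
Hypoelliptic second order differential equations.
\emph{Acta Math.}, 119:147--171, 1967.

\bibitem{JohMos82}
R.~Johnson and J.~Moser.
The rotation number for almost periodic potentials.
\emph{Comm. Math. Phys.}, 84:403--438, 1982.

\bibitem{KarShr91}
I.~Karatzas and S.~E. Shreve.
\emph{Brownian Motion and Stochastic Calculus}.
Springer, second edition, 1991.

\bibitem{Kent80}
J.~T. Kent.
Eigenvalue expansions for diffusion hitting times.
\emph{Z. Wahrsch. Verw. Gebiete}, 52(3):309--319, 1980.

\bibitem{PitYor03}
J.~Pitman and M.~Yor.
Hitting, occupation and inverse local times of one-dimensional diffusions:
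martingale and excursion approaches.
\emph{Bernoulli}, 9(1):1--24, 2003.

\bibitem{Vil24}
D.~Villringer.
Enhanced dissipation via the Malliavin calculus.
arXiv:2405.12787, 2024.

\bibitem{Wei21}
D.~Wei.
Diffusion and mixing in fluid flow via the resolvent estimate.
\emph{Sci. China Math.}, 64:507--518, 2021.

\end{thebibliography}

\end{document}
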